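# A short proof of Boulanger's theorem on connection points of double regular polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulanger proved that the centres of the double regular $n$-gon are not connection points for odd $n\ge7$, and that for $n\neq9$ the same holds for every point with odd denominator. We give a short, self-contained proof of both results. Joining a connection point to the $n$ vertices of its polygon produces a polynomial in characteristic 2 with more roots than its degree. Two coefficients of this polynomial and one cylinder twist give a contradiction.

## 1. Introduction

Throughout, $n\ge7$ is odd, $\theta=\pi/n$, $\zeta=e^{2i\theta}$ and $\lambda=2\cos\theta$. Let $\mu$ be the group of $n$-th roots of unity and $\Pi$ its convex hull. The *double regular $n$-gon* $X$ is obtained from disjoint copies of $\Pi$ and $-\Pi$ by gluing parallel sides by translation. The vertices become one singular point.

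A *separatrix* is a straight trajectory leaving the singular point. It is a *saddle connection* if it ends there too. Following Hubert and Schmidt [HS], a nonsingular point is a *connection point* if every separatrix through it extends to a saddle connection. Put
$$A=\{a/N:\ a\in\mathbb Z[\zeta],\ N \text{ an odd integer}\}.$$

**Theorem 1** ([B2, Theorem 1.1]). *For every odd $n\ge7$, the centres of the two polygons are not connection points.*

**Theorem 2** ([B2, Theorem 1.2]). *For every odd $n\ge7$ with $n\ne9$, no point of $\Pi$ or $-\Pi$ with coordinate in $A$ is a connection point.*

Boulanger states Theorem 2 on the *staircase model*, for points with developed coordinates $\frac1N(x,y)$, where $x,y\in\mathbb Z[\lambda]$ and $N$ is odd. Our statement covers all these points. Indeed, the staircase is a linear image of $X$ on which $(1,0)$ and $(0,1)$ are displacement vectors of saddle connections. The corresponding vectors $e_1,e_2$ on $X$ lie in $\mathbb Z[\zeta]$, since all vertices and gluing translations do. Also $\lambda=-\zeta^{(n-1)/2}-\zeta^{(n+1)/2}\in\mathbb Z[\zeta]$. So the coordinate of such a point in $\pm\Pi$ lies in $(xe_1+ye_2)/N+\mathbb Z[\zeta]\subset A$.

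### Previous work

Boulanger [B1] first proved Theorem 1 for $n=7,9$, by finding directions fixed by hyperbolic affine automorphisms. The only proof of the general results known to me is in [B2]. It combines:

1. Veech's dichotomy and the identification of the Veech group with a Hecke group [V];
2. the orbit structure of Hecke groups modulo 2 [Bo, BR, HMTY], with a counting inequality checked numerically for $n<256$;
3. the classification of periodic points by Apisa, Saavedra and Zhang [ASZ];
4. a three-step density argument followed by a generation argument, which show that every residue class modulo 2 occurs densely in the affine orbit of the point.

The case $n=9$ of Theorem 1 is quoted there from [B1]. For further uses of reduction modulo 2 in regular polygons, see McMullen [M].

### What is new

The theorems are Boulanger's; the new contribution is the argument of Sections 3 and 4. It replaces the study of the whole affine orbit by one congruence (Lemma 3), applied at two points. It needs no density argument, no theory of periodic points, no determination of the Veech group, no orbit counting and no computer check.

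We use only two standard facts without proof: cyclotomic polynomials are irreducible over $\mathbb Q$, and a compact translation surface has finitely many saddle connections of bounded length.

The ingredients we keep are proved from scratch. The twist and Lemma 1 go back to Veech [V]. Lemma 2 is the obstruction of [Bo, BR] in a complex coordinate, and applying it to connection points is Boulanger's idea. For $n=9$ we use the direction found in [B1] and verify it by hand.

## 2. Saddle connections modulo 2

For $0\le j\le(n-3)/2$, let $Q_j$ be the convex hull of $\zeta^{\pm j},\zeta^{\pm(j+1)}$. These trapezoids tile $\Pi$ (the first is a triangle). Attaching $-Q_j\subset-\Pi$ to $Q_j$ along $[\zeta^j,\zeta^{j+1}]$ gives the parallelogram
$$D_j=Q_j\cup(\zeta^j+\zeta^{j+1}-Q_j).$$
Two of its sides are vertical. The other two are glued in $X$ by the upward translation
$$\omega_j=(\zeta^j-\zeta^{-j})+(\zeta^{j+1}-\zeta^{-j-1})=(\zeta+1)(\zeta^j-\zeta^{-j-1}).\tag{1}$$
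Thus the $D_j$ decompose $X$ into vertical cylinders.

Define the *twist* $T$ as follows. If a point of $D_j$ lies a fraction $s$ of the way from the vertical line through $\zeta^j$ to the one through $\zeta^{j+1}$, move it by $s\omega_j$, modulo $\omega_j$. This fixes the cylinder boundaries, so it is a homeomorphism of $X$. From the first line to the second, $z+\bar z$ changes by $(\zeta-1)(\zeta^j-\zeta^{-j-1})$. Hence $T$ has the same linear part on every cylinder:
$$v\longmapsto v+\frac{\zeta+1}{\zeta-1}(v+\bar v)=v-2i\cot\theta\,\operatorname{Re}v.\tag{2}$$

Let $G$ be the group generated by $T$, the rotation $R(z)=\zeta z$, the reflection $z\mapsto\bar z$, and the map $z\mapsto-z$ exchanging the two polygons. Its elements are affine automorphisms of $X$, so they permute the saddle connections and the connection points. In particular, it suffices to prove the theorems for points of $\Pi$.

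A *chord* is a side or diagonal of $\Pi$.

**Lemma 1.** *Every saddle connection is carried by some element of $G$ to a vertical chord.*

*Proof.* Take a shortest saddle connection in its $G$-orbit. Since $n$ is odd, powers of $R$ turn unoriented lines through all multiples of $\theta$. So we may assume that its vector $x+iy$ makes an angle at most $\theta/2$ with the vertical axis. Then $|x|\cot\theta<|y|$. If $x\neq0$, one of $T^{\pm1}$ shortens it, by (2). Hence it is vertical. Exchanging the polygons if necessary, it leaves a vertex $\zeta^j$ within $\Pi$, so it is the chord $[\zeta^j,\zeta^{-j}]$. ∎

Since $\prod_{u\in\mu\setminus\{1\}}(1-u)=n$ is odd,
$$\alpha-\beta\ \text{ is a unit of $A$ for all distinct }\alpha,\beta\in\mu.\tag{3}$$

**Lemma 2.** *If $v\in A$ is parallel to a saddle connection, then $v\equiv u\bar v\pmod{2A}$ for some $u\in\mu$.*

*Proof.* By (3), $\frac{\zeta+1}{\zeta-1}=1+\frac2{\zeta-1}\in1+2A$. So the linear parts of $T^{\pm1}$ preserve $A$ and act modulo $2A$ as $v\mapsto\bar v$. The stated congruence property is preserved by conjugation and by multiplication by $\pm\zeta^k$, hence by all linear parts of $G$. By Lemma 1 we may therefore assume that $v$ is vertical, and then $v=-\bar v\equiv\bar v$. ∎

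## 3. The key congruence

Fix a maximal ideal $\mathfrak p$ of $A$ containing 2. The field $A/\mathfrak p$ has characteristic 2, so signs do not matter in it. By (3),
$$\alpha\pm\beta\not\equiv0\pmod{\mathfrak p}\quad\text{for all distinct }\alpha,\beta\in\mu.\tag{4}$$

**Lemma 3.** *Let $n\ne9$, and let $z\in\Pi\cap A$ be a connection point. Then, modulo $\mathfrak p$, either $z\bar z\equiv1$ or $z\equiv\bar z\equiv0$.*

*Proof.* There is an odd integer $m$, coprime to $n$, with $1<m<n/2$. Indeed, the odd part of $n-1$ works unless $n=2^r+1$. In that case $n\ge17$ and $m=7$ works, because $2^r+1\equiv2,3$ or $5\pmod 7$.

Let $\tau$ be the automorphism of $A$ with $\tau(\zeta)=\zeta^m$, and put $a=\tau(z)$ and $b=\tau(\bar z)$.

Let $t\in\mu$. The segment from $t$ to $z$ lies in $\Pi$ and, by hypothesis, extends to a saddle connection. Apply Lemma 2 to $z-t$ and absorb a factor $t^{-1}$ into $u$. This gives
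$$z+t\equiv u(1+\bar zt)\pmod{2A}$$
for some $u\in\mu$ depending on $t$. We can raise this congruence to the $m$-th power, and we can also apply $\tau$ to it. Both operations send $u$ to $u^m$:
$$(z+t)^m\equiv u^m(1+\bar zt)^m,\qquad a+t^m\equiv u^m(1+bt^m)\pmod{2A}.$$
Consequently every $t\in\mu$ is a root, modulo $\mathfrak p$, of
$$F(Y)=(z+Y)^m(1+bY^m)-(1+\bar zY)^m(a+Y^m).$$
These $n$ roots are distinct by (4), while $\deg F\le2m<n$. So all coefficients of $F$ vanish modulo $\mathfrak p$.

Since $m>1$, the constant and linear coefficients are $z^m-a$ and $m(z^{m-1}-\bar za)$. Since $m$ is odd, we obtain
$$z^{m-1}(1-z\bar z)\equiv0\pmod{\mathfrak p}.$$
Thus $z\bar z\not\equiv1$ forces $z\equiv0$. It also forces $\bar z\equiv0$, because $\bar z$ is a connection point too. ∎

## 4. Proof of Theorem 2

All congruences in this section are modulo $\mathfrak p$. Suppose that some point with coordinate in $A$ is a connection point. Joining it to a vertex shows that it lies on a saddle connection. By Lemma 1, we may move it by $G$ to a point
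$$z=\alpha+s(\beta-\alpha),\qquad \alpha\neq\beta\in\mu,\quad 0<s<1.$$
Its displacement from a vertex remains in $A$, because the linear parts of $G$ preserve $A$. Hence $z\in A$, and $s\in A$ by (3).

**Step 1: the point is congruent to an end of its chord.** We have
$$z+\alpha\beta\bar z=\alpha+\beta,\qquad 1-z\bar z=s(1-s)(\alpha-\beta)(\bar\alpha-\bar\beta).$$
By (4), the first identity excludes $z\equiv\bar z\equiv0$. Lemma 3 therefore gives $z\bar z\equiv1$, and the second identity gives $s(1-s)\equiv0$. Exchanging $\alpha$ and $\beta$ if necessary, we may assume that $s\equiv0$.

**Step 2: twist the point once around a cylinder.** After a symmetry of $\Pi$, which does not change $s$, we may assume that
$$\alpha=\zeta^j,\qquad\beta=\zeta^{\pm(j+1)},\qquad1\le j\le(n-3)/2.$$
Indeed, a side can be moved to $[\zeta,\zeta^2]$. A diagonal cuts off an odd number $2j+1\in[3,n-2]$ of sides, so it can be moved to $[\zeta^j,\zeta^{-j-1}]$.

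Put $\gamma=\zeta^{j+1}$ and $\omega=\omega_j$. The point $z$ lies in $Q_j$, a fraction $s$ of the way across, so each twist moves it up by $s\omega$. Let $k$ be the least positive integer with $z+ks\omega\notin D_j$. Since $0<s<1$, the point
$$w=z+ks\omega-\omega\in A$$
lies in $D_j$ and represents the connection point $T^k(z)$. As $s$ is real, $s\equiv0$ and $\bar\omega=-\omega$, we have
$$w\equiv\alpha+\omega,\qquad\bar w\equiv\bar\alpha+\omega.$$

If $w\in Q_j$, put $z'=w$. Otherwise exchange the two polygons, which sends $w$ to $z'=\alpha+\gamma-w\in Q_j$. In both cases $z'\in\Pi\cap A$ is a connection point, and
$$z'\equiv\delta+\omega,\qquad\overline{z'}\equiv\bar\delta+\omega,$$
where $\delta$ is one of $\alpha,\gamma$. Call the other one $\varepsilon$. By (1), $\omega\equiv\delta+\bar\delta+\varepsilon+\bar\varepsilon$. Therefore
$$z'+\overline{z'}\equiv\delta+\bar\delta,\qquad z'\overline{z'}-1\equiv\omega(\delta+\bar\delta+\omega)\equiv\omega(\varepsilon+\bar\varepsilon).$$

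Neither $\delta$ nor $\varepsilon$ is real, so $\delta+\bar\delta\not\equiv0$ and $\varepsilon+\bar\varepsilon\not\equiv0$ by (4). Also $\omega\not\equiv0$, by (4) and the factorisation in (1). Thus $z'$ satisfies neither alternative of Lemma 3, a contradiction. ∎

## 5. Proof of Theorem 1

For $n\neq9$, apply Theorem 2 to $0\in A$.

Now let $n=9$, so that $\theta=20^\circ$, $\lambda^3=3\lambda+1$, and $\lambda$ has degree 3 over $\mathbb Q$. The centre $0$ is interior to $D_2$. Unroll this cylinder into a vertical strip. The point $v=\zeta^2+\omega_2$ on the boundary of the strip is a copy of the singular point. So the segment from $v$ to $0$ is part of a separatrix through the centre. We show that no saddle connection is parallel to $v$.

For a vector $w$, use the coordinates $x=-\operatorname{Re}(e^{i\theta}w)$ and $y=\operatorname{Re}w$. By (2) and $\zeta^4=-e^{-i\theta}$, the linear parts of $T$ and $R^4$ send $(x,y)$ to $(x-\lambda y,\,y)$ and $(y,\,-x-\lambda y)$ respectively. Hence $g_k=R^4T^{k+1}$ acts by
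$$(x,y)\longmapsto(y,\ k\lambda y-x).$$

For $v$ we have $y=\cos80^\circ$, and $\lambda y=\cos60^\circ+\cos100^\circ=\frac12-y$. The strip therefore has width $h=y+\frac12=(2+\lambda)y$, and $|\omega_2|=2h\cot\theta$ by (2). So
$$x=y+|\omega_2|\sin\theta=y+\lambda h=(\lambda+1)^2y.$$
Using $\lambda^3=3\lambda+1$, we compute
$$\begin{aligned}
\big((\lambda+1)^2,\ 1\big)
&\xrightarrow{\ g_4\ }\big(1,\ -(\lambda-1)^2\big)\\
&\xrightarrow{g_{-1}}\big(-(\lambda-1)^2,\ 4\lambda-2\lambda^2\big)\\
&\xrightarrow{g_{-1}}\big(4\lambda-2\lambda^2,\ 3+4\lambda-3\lambda^2\big)\\
&\xrightarrow{g_{-3}}\big(3+4\lambda-3\lambda^2,\ 9+14\lambda-10\lambda^2\big)
=\rho\,\big((\lambda+1)^2,\ 1\big),
\end{aligned}$$
where $\rho=9+14\lambda-10\lambda^2$. Since $\lambda$ has degree 3, $\rho\ne\pm1$. So this composite, or its inverse, contracts the direction of $v$. Iterating it on a saddle connection parallel to $v$ would produce arbitrarily short saddle connections, which is impossible. ∎

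## 6. Complement: the explicit separatrix for prime $n$

Lemma 2 also gives a short proof of [B2, Theorem 1.5], which was not needed above. Put $\eta=e^{i\theta}$ and
$$v=1+2\zeta+\eta^{-1}+\eta^{-3}=1+2\cos2\theta\,(1+\cos\theta)+2i\sin2\theta\,(1-\cos\theta).$$

**Proposition.** *For prime $n\ge7$, the separatrix leaving the vertex $\zeta$ of $\Pi$ in direction $-v$ passes through the centre of $\Pi$ and does not extend to a saddle connection.*

*Proof.* Put $p=1+\zeta+\eta^{-1}$ and $q=1+\zeta+\eta^{-3}$. The polygons $\Pi$, $1+\zeta-\Pi$ and $v-\zeta+\Pi$ form an unfolded chain with common sides $[1,\zeta]$ and $[q,p]$. Since $\sin2\theta<\sin3\theta$, we have $\operatorname{Im}q<0<\operatorname{Im}v<\operatorname{Im}p$. Also $\operatorname{Re}v>\operatorname{Re}p>\operatorname{Re}q>0$. Hence
$$-\pi/2<\arg q<0<\arg v<\arg p<2\theta.$$
So the segment $[0,v]$ crosses both common sides, and it joins the centre to a copy of the vertex $\zeta$.

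Modulo $2A$ we have $v\equiv1+\xi+\xi^3$, where $\xi=-\eta^{-1}$ generates $\mu$. As $n$ is prime, $A/2A\cong\mathbb F_2[Y]/(1+Y+\dots+Y^{n-1})$. So the only nonempty subset of $\mu$ with sum in $2A$ is $\mu$ itself, which has more than six elements. A congruence $v\equiv\xi^k\bar v$ would therefore force $\{0,1,3\}=k-\{0,1,3\}$ in $\mathbb Z/n$. But the gaps $1,2,n-3$ of this set are distinct, so it has no reflection symmetry. By Lemma 2, $v$ is not parallel to a saddle connection. ∎
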